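\documentclass[onecolumn,aps,pre]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{The number-conserving excitation energy from dark solitons to vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy of a dark soliton can be derived by subtracting from its field energy that of the ground state with the same number of atoms. We extend this derivation to vortices and two-dimensional dark solitons, without assuming that the wavefunction is known. For a condensate in a disc of radius $R$, we determine the lowest excitation energy at fixed atom number $N$ and angular momentum $L_z$, with an error that vanishes as $R\to\infty$ uniformly for bounded $L_z/N$. One formula covers sound, dark solitary waves on the wall, and interacting vortices at all separations. It shows that $L_z=nN$ costs $(n+1)\pi\ln R+O(1)$ for every integer $n\ge2$. It also decides when the number-conserving and grand canonical energies agree. They do so except in two windows of width $O(R)$ around $L_z=N$ and $L_z=2N$, where a finite difference can survive the infinite-size limit.
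\end{abstract}
\maketitle

\section{Introduction}
Dark solitons and quantized vortices are the basic nonlinear excitations of repulsive Bose-Einstein condensates and of defocusing optical media. Both are depletions of a nonzero background, and the dependence of their energy on momentum governs their motion. In two dimensions they belong to one family: the Jones-Roberts wave is a shallow dark lump at small momentum and a vortex pair at large momentum \cite{JR,BGS,CM,CP}. A similar crossover has been studied numerically in an annulus and on a sphere \cite{Mason,Cuadra}.

Since the background has infinite energy, an excitation energy requires a subtraction. The renormalized form of Ref.~\cite{Kivshar} is usually justified in the grand canonical ensemble \cite{Busch,Konotop}. Zhao, Qin, Wang and Yang \cite{Zhao} recovered it for the one-dimensional soliton by conserving the atom number in a finite interval. They suggested that the two ensembles are equivalent, and left the vortex as an open problem. In one dimension, the same subtraction has since been used for dipolar gases \cite{Kopycinski}, and finite rings are treated in Refs.~\cite{Jackson,Shamailov}. In two dimensions, it is a textbook calculation for a prescribed centred vortex \cite{PS}. The point-vortex energy is classical \cite{Hess}, and it has been justified for well separated vortices \cite{BBH,JS}. Minimization at fixed angular momentum has produced solutions that follow symmetric point-vortex orbits \cite{GS,Chen,Venkatraman}. These results do not give the excitation energy near integer values of $L_z/N$. There, vortices may collapse or reach the wall, and they compete with solitary waves and sound.

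The aim of this work is to derive the number-conserving excitation energy in a disc for all bounded $L_z/N$, including these transitions. We minimize over all wavefunctions and obtain the energy with its constant term. To our knowledge no such uniform formula has been available. It has two consequences that the one-dimensional calculation does not suggest. For $n\ge3$ an $(n+1)$th vortex becomes favourable before $L_z$ reaches $nN$, at a threshold which we locate. Moreover, the equivalence with the grand canonical energy fails in exactly two windows.

Section~\ref{mm} describes the model, states the formula and outlines the method. Section~\ref{results} contains the derivation and its consequences, and Sec.~\ref{conclusion} gives a summary and some open questions.

\section{Model and method}
\label{mm}
We consider the dimensionless Gross-Pitaevskii (GP) equation
\begin{equation}
i\psi_t=-\tfrac12\Delta\psi+|\psi|^2\psi,
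\end{equation}
with field energy $H=\frac12\int(|\nabla\psi|^2+|\psi|^4)$ and atom number $N=\int|\psi|^2$. The background density is scaled to $1$, so the chemical potential and the sound speed are also $1$. We write $\rho=|\psi|^2$, $\eta=1-\rho$ and $\mathbf J=\mathrm{Im}(\bar\psi\nabla\psi)$. In a region of volume $V$ in any dimension, let $\psi_g$ be the uniform ground state with the same $N$ as $\psi$. Expanding the square gives
\begin{equation}
H[\psi]-H[\psi_g]=E[\psi]-\frac1{2V}\Big(\int\eta\Big)^2,\qquad
E[\psi]=\frac12\int\big(|\nabla\psi|^2+\eta^2\big).
\label{identity}
\end{equation}
For any fixed field with $\eta\in L^2$ the subtracted term vanishes as the region grows, by the Cauchy-Schwarz inequality applied outside a large ball. For the one-dimensional soliton of velocity $v$ this is the result $\frac43(1-v^2)^{3/2}$ of Ref.~\cite{Zhao}. The term also vanishes for a centred vortex \cite{PS}. However, this argument does not identify the cheapest excitation, and it does not apply to fields that change with the size of the system.

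We therefore take the disc $B_R$ with a free (Neumann) wall, so that the ground state stays uniform. Let $x^\perp=(-x_2,x_1)$, $\partial_\theta=x^\perp\cdot\nabla$, $L_z=\int x^\perp\cdot\mathbf J$ and $\ell[\psi]=L_z/(\pi R^2)$. The number-conserving excitation energy is
\begin{equation}
\cE_R(\ell)=\inf\big\{H[\psi]-H[\psi_g]:\ \psi\in H^1(B_R),\ N=\pi R^2,\ \ell[\psi]=\ell\big\}.
\end{equation}
On this set $H[\psi]-H[\psi_g]=E[\psi]$. By complex conjugation it suffices to treat $\ell\ge0$.

Two known quantities enter the answer. The first is the vortex core constant. Let $I(r)$ be the minimum of $E$ on $B_r$ with boundary value $e^{i\theta}$. Then $\gamma=\lim_{r\to\infty}[I(r)-\pi\ln r]$ exists and is finite \cite{BBH}.

The second is the Jones-Roberts dispersion relation. Let $w$ be a locally Lipschitz field of finite energy on the plane, with $|\eta|\le\frac12$ outside a bounded set. Its momentum is $\mathbf P=\int(\mathbf J-\nabla\varphi)$, where $\varphi$ is any locally Lipschitz extension of its far-field phase. Define $2\epsilon(p)$ as the least energy at $|\mathbf P|=2p$. We use the following results of Refs.~\cite{BGS,CM}, converted to our units.
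\begin{itemize}
\item[(a)] The function $\epsilon$ is concave, increasing and unbounded, with $0\le\epsilon(p)\le p$. In particular it is subadditive.
\item[(b)] For $p>0$ the minimum is attained by a subsonic wave that travels along $x_1$ and is even in $x_2$. Its speed $v$ is at most the left derivative $\epsilon'_-(p)$.
\item[(c)] These waves are uniformly bounded in $C^2$, have $|w|\to1$ at infinity, and obey the Pohozaev identity $\int_{x_2>0}\eta^2=vp$.
\end{itemize}
By reflection, $\epsilon(p)$ is the least energy of a field in the half-plane $x_2>0$ with momentum $P_1=p$ along the wall. Together with subadditivity this gives
\begin{equation}
E[w]\ge\epsilon(|P_1|)\ \text{ in the half-plane},\qquad E[w]\ge\epsilon(|\mathbf P|)\ \text{ in the plane}.
\label{bubble}
\end{equation}

It is useful to see first why the classical point-vortex picture fails. Identify the plane with $\mathbb C$, and let $A=\{a_j\}$ be a finite subset of the open unit disc. A vortex at $Ra_j$ carries the angular momentum $\ell_j=1-|a_j|^2$ per atom, and we put $\ell(A)=\sum_j\ell_j$. The classical energy is
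\begin{equation}
F^0_R(A)=\sum_j\big[\pi\ln(R\ell_j)+\gamma\big]+2\pi\sum_{i<j}G(a_i,a_j),
\end{equation}
where
\begin{equation}
G(a_i,a_j)=\ln\Big|\frac{1-a_i\bar a_j}{a_i-a_j}\Big|=\frac12\ln\Big(1+\frac{\ell_i\ell_j}{|a_i-a_j|^2}\Big)\ge0 .
\label{G}
\end{equation}
The infimum of $F_R^0$ at fixed $\ell(A)>0$ is $-\infty$, because one can add a vortex with $\ell_j\to0$. The remedy is to give each point the energy of a wall wave with the same angular momentum:
\begin{equation}
F_R(A)=\sum_j\epsilon(\pi R\ell_j)+2\pi\sum_{i<j}G(a_i,a_j),\qquad M_R(\ell)=\inf_{\ell(A)=\ell}F_R(A).
\label{M}
\end{equation}
The number of points is free. Our main result is that this prescription is exact: \emph{for every finite $\ell_*$,}
\begin{equation}
\lim_{R\to\infty}\ \sup_{0\le\ell\le\ell_*}\big|\cE_R(\ell)-M_R(\ell)\big|=0 .
\label{main}
\end{equation}
We proceed as follows:
\begin{enumerate}
\item Decompose a regular field of low energy into vortices, neutral waves and sound, and exclude negative and multiple vortices.
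\item Use this decomposition to find the large-momentum form of $\epsilon$.
\item Reduce an arbitrary field to a regular one, which proves the lower bound in Eq.~(\ref{main}).
\item Build a trial field with exactly the required $N$ and $L_z$, which proves the upper bound.
\end{enumerate}
We then evaluate $M_R$ and compare it with the grand canonical energy.

\section{Result}
\label{results}
We work along sequences $R\to\infty$, on which $\ell\in[0,\ell_*]$ may vary, and we pass to subsequences freely. This suffices to prove a uniform limit. Constants $C$ and $c>0$ do not depend on $R$, and $o(1)$ refers to $R\to\infty$. The symbol $o_r(1)$ denotes a quantity that vanishes when a cutoff radius $r$ is sent to infinity afterwards.

\medskip
\emph{Operations on point sets.} We need three elementary operations.

(i) Insertion. The average of $G(a,b)$ over $\arg b$ is $-\ln\max(|a|,|b|)$. A point carrying $\ell'\le\frac12$ can therefore be added to a set of $n$ points, at a suitable angle, so that $F_R$ grows by at most $\epsilon(\pi R\ell')+2\pi n\ell'$.

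(ii) Deformation. For small $|t|$, let $A_t$ be the image of $A$ under $a\mapsto a[1-t(1-|a|^2)]^{1/2}$. All $\ell_j$ and all distances change by factors $1+O(t)$. For sets of bounded size, Eq.~(\ref{G}) then gives
\begin{equation}
F^0_R(A_t)=F^0_R(A)+O(t),\qquad \ell(A_t)=\ell(A)+t\,\Sigma(A),\qquad \Sigma(A)=\sum_j\ell_j|a_j|^2 .
\label{deform}
\end{equation}
An error $o(\Sigma)$ in the angular momentum can thus be corrected at a cost $o(1)$.

(iii) Expansion. We have $G=-\ln\tanh(d/2)$, where $d$ is the hyperbolic distance. For hyperbolic radii $r_1,r_2$ and relative angle $\vartheta$,
\[
\cosh d=\cosh(r_1-r_2)+\sinh r_1\sinh r_2\,(1-\cos\vartheta).
\]
Adding the same amount to all radii therefore does not increase $F_R$, and it takes $\ell(A)$ continuously to $0$. Hence $M_R$ is nondecreasing in $\ell$.

\medskip
\emph{Flow fields and cutoffs.} With $z=x/R$, a vortex at $Ra$ has the phase $\Phi_a=\arg[(z-a)/(1-\bar az)]$. The flow $\nabla\Phi_a=-\nabla^\perp G(z,a)$ is divergence-free and tangent to the wall. An integration by parts, and differentiation with $|1-\bar az|\ge|z-a|$, give
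\begin{equation}
\int_{B_R}\partial_\theta\Phi_a=2\int_{B_R}G=\pi R^2(1-|a|^2),\qquad
|\nabla\Phi_a|\le\frac{2}{|x-Ra|},\qquad
|\partial_\theta\Phi_a-1|\le\frac{2R|a|}{|x-Ra|}.
\label{flow}
\end{equation}
Take a fixed number of centres $Ra_j$ whose mutual distances and depths $h_j=R(1-|a_j|)$ diverge, and note that $h_j\le R\ell_j\le2h_j$. Let $\Phi=\sum_jd_j\Phi_{a_j}$ with fixed integers $d_j$. Let $D_r$ be $B_R$ with the discs $B(Ra_j,r)$ removed. On the $j$th circle the stream function equals $d_j\ln(R\ell_j/r)+\sum_{i\ne j}d_iG(a_i,a_j)+o(1)$. Its normal derivative is bounded there and has flux $2\pi d_j$. Green's formula yields
\begin{equation}
\frac12\int_{D_r}|\nabla\Phi|^2=K-\pi\sum_jd_j^2\ln r+o(1),\qquad
K=\pi\sum_jd_j^2\ln(R\ell_j)+2\pi\sum_{i<j}d_id_jG(a_i,a_j).
\label{K}
\end{equation}

The same calculation applies to a vortex at depth $h$ in the half-plane, with its mirror image. Fill its core with a minimizer for $I(r)$. The energy is $\pi\ln(2h/r)+I(r)+o(1)$ as $h\to\infty$, and $P_1=\int x_2\,\mathrm{curl}\,\mathbf J=2\pi h+O(1)$. Since $r$ is arbitrary,
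\begin{equation}
\epsilon(p)\le\pi\ln(p/\pi)+\gamma+o(1)\qquad(p\to\infty).
\label{epsup}
\end{equation}
In particular $M_R(\ell)\le M_R(\ell_*)\le C\ln R$.

We also use a standard cutoff. Suppose that $u=\sqrt\rho\,e^{i(d\theta+\varphi)}$ far from the origin, with $|\eta|\le\frac12$ and $\nabla\sqrt\rho,\nabla\varphi,\eta\in L^2$ there. On $r<|x|<2r$, interpolate $\sqrt\rho$ to $1$ and $\varphi$ to its mean value on this annulus, using a smooth function of $|x|/r$. By Poincar\'e's inequality the annulus then has energy $\pi d^2\ln2+o_r(1)$. For $d=1$, comparison with $I(2r)$ gives
\begin{equation}
E[u;B_r]\ge\pi\ln r+\gamma-o_r(1).
\label{core}
\end{equation}
For $d=0$, in the plane or the half-plane, we obtain a field that is constant far away, and its energy and momentum differ from those of $u$ by $o_r(1)$.

\medskip
\emph{Step 1: decomposition.} Suppose that fields $\psi$ on $B_R$ satisfy
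\begin{equation}
N=\pi R^2,\qquad \ell[\psi]\ge\ell,\qquad \|\psi\|_{C^2}+\int\eta^2\le C,\qquad E[\psi]\le M_R(\ell)+C .
\label{hyp}
\end{equation}
We show that for every $\delta>0$ there are, along a subsequence, sets $A$ of fixed size with all $R\ell_j\to\infty$, and bounded numbers $p\ge0$, such that
\begin{equation}
E[\psi]\ge F^0_R(A)+\epsilon(p)-\delta,\qquad \ell(A)+\frac{p}{\pi R}\ge\ell .
\label{dec}
\end{equation}

Fix $\tau\in(0,\frac12)$. By the gradient bound, a point with $|\eta|\ge\tau$ has a neighbourhood that contributes at least $c\tau^4$ to $\int\eta^2$. Such points are therefore covered by a bounded number of unit discs. Merging the discs that stay at bounded distance, we obtain a fixed number of discs $B(Ra_j,r_0)$ with diverging mutual distances, outside which $|\eta|<\tau$. We may assume that each centre either lies on the wall or has $h_j\to\infty$.

Let $d_j$ be the winding number of $\psi$ around the $j$th disc, with $d_j=0$ on the wall. These numbers are bounded, so we may take them fixed. In $D_{r_0}$ we have $\psi=\sqrt\rho\,e^{i(\Phi+\varphi)}$ with $\varphi$ single-valued. We extend $\varphi$ into the discs with $|\nabla\varphi|\le C$. For fixed $r\ge r_0$ put
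\[
X=\int_{D_{r_0}}\big(|\nabla\varphi|^2+|\nabla\sqrt\rho|^2\big),\qquad
S_r=\frac12\int_{D_r}\big(\rho|\nabla\varphi|^2+|\nabla\sqrt\rho|^2+\eta^2\big).
\]

The energy in $D_r$ is exactly
\[
\frac12\int_{D_r}|\nabla\Phi|^2+S_r+\int_{D_r}\nabla\Phi\cdot\nabla\varphi-\int_{D_r}\eta\Big(\frac12|\nabla\Phi|^2+\nabla\Phi\cdot\nabla\varphi\Big).
\]
The integral of $\nabla\Phi\cdot\nabla\varphi$ over all of $B_R$ vanishes. In the $j$th disc, $\nabla\Phi=d_j\nabla\arg(x-Ra_j)+o(1)$, and the first part is orthogonal to gradients on that disc. The third term is thus $o(1)$. The fourth is bounded by Eq.~(\ref{flow}) and the Cauchy-Schwarz inequality. With $C$ independent of $r$, we find
\begin{equation}
E[\psi;D_r]\ge K-\pi\sum_jd_j^2\ln r+S_r-\frac Cr\big(1+\sqrt X\big)-o(1).
\label{Eout}
\end{equation}

For the angular momentum, let $\mathbf Y=\mathbf J-\nabla\Phi-\nabla\varphi$, which equals $-\eta(\nabla\Phi+\nabla\varphi)$ in $D_r$. Since $\int_{B_R}\partial_\theta\varphi=0$,
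\begin{equation}
\ell[\psi]=\sum_{d_j\ne0}d_j\lambda_j+\sum_j\xi_j-\frac1{\pi R^2}\int_{D_r}\eta\,\partial_\theta\varphi,
\label{Lsplit}
\end{equation}
where
\[
\lambda_j=\ell_j-\frac1{\pi R^2}\int_{D_r}\eta\,\partial_\theta\Phi_{a_j},\qquad
\xi_j=\frac1{\pi R^2}\int_{B(Ra_j,r)\cap B_R}x^\perp\cdot\mathbf Y=O\Big(\frac{|a_j|}R+\frac1{R^2}\Big).
\]
Number conservation enters here: it gives $\int_{D_r}\eta=O(1)$. We estimate $\lambda_j-\ell_j$ by the Cauchy-Schwarz inequality in two ways, first with Eq.~(\ref{K}) for a single vortex, and then with the last bound of Eq.~(\ref{flow}). For $d_j\neq0$ this gives
\begin{equation}
|\lambda_j-\ell_j|+|\xi_j|\le\frac CR\min\Big\{\sqrt{\ln h_j},\ |a_j|\sqrt{\ln R}+\frac1R\Big\}=o\Big(\ell_j|a_j|^2+\frac1R\Big).
\label{err}
\end{equation}
For the last equality, use the first bound and $R\ell_j\ge h_j$ if $|a_j|\ge\frac12$. Otherwise use the second bound and $2|a_j|R^{-1/2}\le|a_j|^2+R^{-1}$. The first bound also shows that $\lambda_j>0$ for large $R$. Taking $r=r_0$, we obtain the rough estimates
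\begin{equation}
E[\psi]\ge K+\frac X8-C,\qquad \ell\le\sum_{d_j\ne0}d_j\lambda_j+\frac CR\big(1+\sqrt X\big).
\label{rough}
\end{equation}

We next show that $X$ is bounded and that every $d_j$ is $0$ or $1$. Regard the $j$th centre as $|d_j|$ unit charges, with positions $y$, depths $h$ and signs $\sigma$. Equation~(\ref{G}) and $|h-h'|\le|y-y'|$ imply
\[
K=\pi\sum_{y,y'}\sigma\sigma'Q(y,y')+O(1),\qquad Q(y,y')=\ln\frac{|y-y'|+h+h'}{1+|y-y'|}\ge0,
\]
where the sum includes the diagonal. Call two opposite charges bound if $|y-y'|\le\frac18\max(h,h')$. Opposite charges that are not bound have $Q\le\ln17$. We simplify the configuration in three stages.

First, delete the closest bound pair $y_+,y_-$, and let $s$ be its separation. The two depths are comparable, so $Q(y_+,y_+)+Q(y_-,y_-)-2Q(y_+,y_-)\ge2\ln s-C$. For any other positive charge $y$ we have $Q(y_+,y)-Q(y_-,y)\ge-C$. This is clear if $y$ is not bound to $y_-$. If it is bound, then $|y-y_-|\ge s$, so $|y-y_+|\le2|y-y_-|$, and the numerators in the two $Q$'s are comparable. Negative charges are treated symmetrically. The deletion thus lowers $K$ by at least $2\pi\ln s-C$.

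For the pair alone, Eqs.~(\ref{G}) and (\ref{K}) give a flow energy of at most $2\pi\ln s+C$. Since $s\to\infty$, its contribution to $\sum d_j\lambda_j$ is at most $(2s+C\sqrt{\ln s})/R\le3s/R\le\frac38$. We repeat the deletion until no bound pair remains.

Second, delete the remaining negative charges. This lowers $K$ by at least $\pi\sum\ln h-C$, summed over those charges, and does not decrease $\sum d_j\lambda_j$.

Third, spread any $m\ge2$ coincident positive charges over a regular polygon of radius $s_0$ about their position. We let $s_0\to\infty$ so slowly that $s_0^2=o(R)$ and $s_0$ is negligible against all depths of, and distances between, charged centres. This lowers $K$ by $\pi m(m-1)\ln s_0+O(1)$. It lowers $\sum\ell_j$ by $ms_0^2/R^2=o(1/R)$, and it reduces $\Sigma$ at most by a factor $1+o(1)$.

We are left with a set $A$ for which, by Eqs.~(\ref{err}) and (\ref{rough}),
\[
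K\ge F^0_R(A)+2\pi\sum_{\rm pairs}\ln s+\Gamma-C,\qquad
\ell\le\ell(A)+o(\Sigma(A))+\sum_{\rm pairs}\frac{3s}R+\frac CR\big(1+\sqrt X\big).
\]
Here $\Gamma\ge0$, and $\Gamma\to\infty$ if the second or third stage was needed. In particular $K\ge-C$, so $X\le C\ln R$. We supply the missing angular momentum by one deformation, one insertion for each pair, and one insertion for the last term. Equation~(\ref{epsup}) and the monotonicity of $M_R$ give
\[
M_R(\ell)\le F^0_R(A)+\pi\sum_{\rm pairs}\ln s+\pi\ln\big(1+\sqrt X\big)+C .
\]
Comparison with Eqs.~(\ref{hyp}) and (\ref{rough}) yields
\[
\pi\sum_{\rm pairs}\ln s+\Gamma+\frac X8-\pi\ln\big(1+\sqrt X\big)\le C .
\]
So none of the three stages was needed, and $X\le C$. From now on $A=\{a_j:d_j=1\}$.

It remains to find the constant terms. Around each centre, $\psi$ converges locally in $C^1$ to a field $u_j$ on the plane or a half-plane. Because $X$ is bounded, the cutoff argument applies to $u_j$. If $d_j=1$, then $u_j$ obeys Eq.~(\ref{core}). If $d_j=0$, it has finite energy. Let $p_j$ then be the modulus of its momentum, or of the component along the wall for a wall centre. Equation~(\ref{bubble}) gives $E[u_j]\ge\epsilon(p_j)$. Also $x^\perp/R=a_j^\perp+o(1)$ in the disc, and on the wall $a_j^\perp$ is the unit tangent. Hence $\pi R|\xi_j|\le p_j+o_r(1)+o(1)$.

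The last term of Eq.~(\ref{Lsplit}) is the contribution of sound. As in Ref.~\cite{BGS}, we bound it by
\[
\frac1R\Big|\int_{D_r}\eta\,\partial_\theta\varphi\Big|\le\frac12\int_{D_r}\Big(\rho|\nabla\varphi|^2+\frac{\eta^2}\rho\Big)\le S_r+\tau\int\eta^2 .
\]
Collecting the terms in Eqs.~(\ref{Eout})--(\ref{err}), we have
\begin{eqnarray*}
E[\psi]&\ge&F^0_R(A)+\sum_{d_j=0}\epsilon(p_j)+S_r-o_r(1)-o(1),\\
\ell&\le&\ell(A)+o(\Sigma(A))+\frac1{\pi R}\Big[\sum_{d_j=0}p_j+S_r+\tau\int\eta^2+o_r(1)+o(1)\Big].
\end{eqnarray*}
Let $p$ be the square bracket, with the errors taken nonnegative. Choose $\tau$ small and then $r$ large. Property (a) and one deformation give Eq.~(\ref{dec}).

\medskip
\emph{Step 2: large momentum.} We now show that Eq.~(\ref{epsup}) is an equality, as expected from Ref.~\cite{JR}:
\begin{equation}
\epsilon(p)=\pi\ln(p/\pi)+\gamma+o(1)\qquad(p\to\infty).
\label{eps}
\end{equation}
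Suppose instead that $\epsilon(p)\le\pi\ln(p/\pi)+\gamma-2\delta$ along a sequence $p\to\infty$. Let $q$ minimize $\epsilon(q)-2\pi\ln q$ on $[1,p]$. Then $0\le\epsilon(q)\le\epsilon(p)-2\pi\ln(p/q)$. So $q\to\infty$, and $q$ satisfies the same inequality as $p$. Minimality also gives $q\epsilon'_-(q)\le2\pi$. By (b) and (c), the minimizing half-plane wave of momentum $q$ has $\int\eta^2\le2\pi$.

Cut this wave off far away, restrict it to a much larger disc tangent to the wall, and normalize it to $N=\pi R^2$. The resulting fields have $E=\epsilon(q)+o(1)$ and $\pi R\,\ell[\psi]=q+o(1)$. They satisfy Eq.~(\ref{hyp}) with $\ell=\ell[\psi]$, because $M_R(\ell)\ge\epsilon(\pi R\ell)$ by subadditivity. Equation~(\ref{dec}) then gives $\pi R\ell(A)\ge q-C$. Since $G\ge0$ and all $R\ell_j\to\infty$, we have $F^0_R(A)\ge\pi\ln[R\ell(A)]+\gamma$. Thus $\epsilon(q)\ge\pi\ln(q/\pi)+\gamma-\delta-o(1)$, a contradiction.

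Equation~(\ref{eps}) and concavity imply $p\epsilon'_-(p)\le2[\epsilon(p)-\epsilon(p/2)]\le C$. Hence Eq.~(\ref{deform}) also holds for $F_R$.

They also limit the number of points needed in Eq.~(\ref{M}). If $F_R(A)\le C\ln R$, only a bounded number of points have $\ell_j\ge R^{-1/2}$. Each of the others costs at least $cR^{1/2}\ell_j\ln R$ by concavity, so together they carry $O(R^{-1/2})$. Replacing them by a single inserted point costs at most $o(1)$, by subadditivity. So $M_R$ is attained within $o(1)$ by sets of bounded size. Using such sets we obtain, for some constant $\kappa$,
\begin{eqnarray}
M_R(\ell)&\le&M_{R'}(\ell)+\kappa\ln(R/R')+o(1)\qquad(R\ge R'\to\infty),\label{lipR}\\
M_R(\ell+\ell')&\le&M_R(\ell)+\pi R\ell'+o(1)\qquad(0\le\ell'\to0).\label{lipl}
\end{eqnarray}

\medskip
\emph{Step 3: lower bound.} Suppose that $\cE_R(\ell)\le M_R(\ell)-2\delta$ along a sequence. To produce regular fields, we combine a penalty with Struwe's idea of varying the coupling \cite{Struwe}. For $u$ on the unit disc with $\int|u|^2=\pi$, and $R'\in[1,R]$, put $\psi(x)=u(x/R')$ on $B_{R'}$. We minimize
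\[
T=E[\psi]+\pi R'\big(\ell-\ell[\psi]\big)_++\kappa\ln(R/R')
\]
over both $u$ and $R'$. The quantity $\ell[\psi]$ does not depend on $R'$ and is weakly continuous for $u\in H^1$, so a minimizer exists. By conjugation we may assume $\ell[\psi]\ge0$. We have $T\le\cE_R(\ell)\le C\ln R$, and after enlarging $\kappa$ this forces $R'\ge\sqrt R$.

The kinetic energy does not depend on $R'$, while $\int\eta^2$ is proportional to $R'^2$. Since lowering $R'$ cannot lower $T$,
\begin{equation}
\int\eta^2+\pi R'\big(\ell-\ell[\psi]\big)_+\le\kappa .
\label{pot}
\end{equation}
As $T$ is the maximum of two smooth functionals of $u$, a convex combination of them is stationary at fixed $N$. Therefore
\[
-\tfrac12\Delta\psi+(\rho-\mu)\psi=-i\Omega\,\partial_\theta\psi,\qquad 0\le\Omega\le1/R',
\]
with the Neumann condition. Multiplying by $\bar\psi$, integrating and using $|\Omega L_z|\le\sqrt N\|\nabla\psi\|_2$, we find $\mu\to1$. Moreover,
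\[
\tfrac14\Delta\rho=\tfrac12|\nabla\psi|^2+(\rho-\mu)\rho-\Omega\,x^\perp\cdot\mathbf J\ge\big(\rho-\mu-\tfrac12\big)\rho .
\]
The maximum principle gives $\rho\le\mu+\frac12$, and local elliptic estimates up to the wall give $\|\psi\|_{C^2}\le C$.

Let $\tilde\ell=\min(\ell,\ell[\psi])$, so that $\ell-\tilde\ell\to0$ by Eq.~(\ref{pot}). From $T\le M_R(\ell)-2\delta$ and Eqs.~(\ref{lipR}) and (\ref{lipl}) we get $E[\psi]\le M_{R'}(\tilde\ell)-2\delta+o(1)$. Step~1 thus applies with $R'$ and $\tilde\ell$. Equations~(\ref{dec}) and (\ref{eps}), one insertion and monotonicity give $E[\psi]\ge M_{R'}(\tilde\ell)-\delta-o(1)$. This contradiction proves the lower bound.

\medskip
\emph{Step 4: upper bound.} Take sets of bounded size that attain $M_R(\ell)$ within $o(1)$. Let $A$ consist of their points with $R\ell_j\to\infty$. For the other points $\pi R\sum\ell_j$ tends to a finite $p$, and
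\[
M_R(\ell)\ge F^0_R(A)+\epsilon(p)-o(1).
\]
The distances $R|a_i-a_j|$ in $A$ diverge. Otherwise a cluster of bounded diameter could be spread over a polygon as in Step~1. That would gain a diverging energy and change the angular momentum by $O(1/R)$, which operation (i) or (iii) corrects at bounded cost.

Fix a small $\delta>0$ and choose $r$ with $I(r)\le\pi\ln r+\gamma+\delta$. A cutoff and a slight dilation give a half-plane field $w$, equal to $1$ far away, with $P_1=p$ and $E[w]\le\epsilon(p)+\delta$. For $p=0$ we take $w=1$. Let $g_1,g_2$ be fixed real test functions with $\int(g_1\partial_1g_2-g_2\partial_1g_1)=1$, translated into the region where $w=1$. The field $w_t=w+|t|^{1/2}[g_1+i\,\mathrm{sgn}(t)g_2]$ has momentum $p+t$ and energy $E[w]+O(|t|)$.

For $|t|\le\delta$, we build $\psi_t$ from the pure phase $e^{i\Phi}$ of the set $A_t$. In each core of radius $r$, we replace the factor $e^{i\arg(x-Ra_j)}$ by a minimizer for $I(r)$. We then multiply by $w_t$, placed in a half-plane that is tangent to the disc and contains it. Finally we restore $N=\pi R^2$ with a constant factor $1+O(R^{-2})$. The flow $\nabla\Phi$ tends to zero where $w_t\ne1$, and each core changes $L_z$ by $O(R|a_j|+1)$. By Eqs.~(\ref{deform})--(\ref{K}) and the last equality of Eq.~(\ref{err}),
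\[
E[\psi_t]\le F^0_R(A)+\epsilon(p)+C\delta+o(1),\qquad
\ell[\psi_t]=\ell+\big(t+o(1)\big)\Big(\Sigma(A)+\frac1{\pi R}\Big),
\]
uniformly in $t$. By continuity some $t$ gives $\ell[\psi_t]=\ell$ exactly. Since $\delta$ is arbitrary, Eq.~(\ref{main}) is proved.

\medskip
\emph{Explicit energies.} For $\ell\le1$ a single point is optimal, by subadditivity and $G\ge0$. Hence
\begin{equation}
\cE_R=\epsilon(L_z/R)+o(1)\qquad\text{uniformly for }0\le L_z\le N .
\label{first}
\end{equation}
The dispersion relation of the dark solitary wave thus describes the whole passage from sound to the centred vortex, whose energy is $E_v=\pi\ln R+\gamma$.

Now let $\ell\to\ell_0\ge1$. Put $W(A)=\pi\sum_j\ln\ell_j+2\pi\sum_{i<j}G(a_i,a_j)$, and let $W_k(\ell_0)$ be its infimum over sets of $k$ points with $\ell(A)=\ell_0$. In nearly optimal sets of bounded size, let $A$ consist of the $k$ points whose $\ell_j$ have positive limits. The others carry a total $\ell'\to0$. Then
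\begin{equation}
M_R(\ell)\ge kE_v+W(A)+\epsilon(\pi R\ell')-o(1).
\label{split}
\end{equation}
Conversely, by insertion, any such $A$ and $\ell'$ give an upper bound of the same form. Here $W(A)\ge-C$ and $k\ge\ell_0$, while comparison with a regular polygon gives $k\le\lfloor\ell_0\rfloor+1$. If $k=\lfloor\ell_0\rfloor+1$, continuity gives $W(A)\ge W_k(\ell_0)-o(1)$, and this value is approached by deforming fixed sets. For noninteger $\ell_0$ there is no other choice of $k$, so
\begin{equation}
\cE_R=kE_v+W_k(\ell_0)+o(1),\qquad k=\lfloor\ell_0\rfloor+1 .
\end{equation}
For $\ell_0=1$, the choice $k=2$ costs at least $2E_v-C$ and loses to $k=1$. Therefore
\begin{equation}
\cE_R=E_v+\epsilon(p)+o(1)\qquad\text{for }L_z=N+pR,\quad 0\le p=o(R).
\label{one}
\end{equation}

For an integer $\ell_0=n\ge2$, put $\beta=n-\ell$ and $m_n=n(n-1)/2$. If $k=n$, all points of $A$ tend to the centre, with $\sum|a_j|^2=\beta+\ell'$. Let $V_n$ be the maximum of $\prod_{i<j}|z_i-z_j|^2$ over $n$ points with $\sum|z_j|^2=1$. Optimizing the shape of $A$ turns the right side of Eq.~(\ref{split}) into
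\begin{equation}
nE_v+\epsilon(\pi R\ell')-\pi\ln\big[V_n(\beta+\ell')^{m_n}\big]+o(1).
\label{cluster}
\end{equation}

Let $n\ge3$. To compete with $k=n+1$, this expression must be at most $(n+1)E_v+C$, which requires $\beta+\ell'\ge cR^{-1/m_n}$. If $\ell'$ were at least a fixed fraction of $\beta+\ell'$, Eq.~(\ref{eps}) would make it at least $(n+1)E_v-\pi(m_n-1)\ln\ell'-C$, which is too large. So $\beta>0$ and $\ell'=o(\beta)$. Consequently, as $\beta\to0$,
\begin{equation}
\cE_R=\min\big\{(n+1)E_v+W_{n+1}(n),\ \ nE_v-\pi\ln(V_n\beta^{m_n})\big\}+o(1),
\label{n}
\end{equation}
where the second entry is absent for $\beta\le0$. The constant $W_{n+1}(n)$ is finite. Indeed, if one of the $n+1$ points has $\ell_j\to0$, the others satisfy $\sum|a_i|^2=\ell_j$, and $W\ge-\pi(m_n-1)\ln\ell_j-C$. The $(n+1)$th vortex therefore becomes favourable at $L_z/N=n-\beta_n$, where
\begin{equation}
\beta_n\sim\Big[V_n\,e^{[\gamma+W_{n+1}(n)]/\pi}\,R\Big]^{-2/[n(n-1)]}.
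\end{equation}

The case $n=2$ is marginal, with $m_2=1$ and $V_2=2$. For $L_z=2N-pR$ with a fixed real $p$, we claim that
\begin{equation}
\cE_R=3\pi\ln R+2\gamma+f(p)+o(1),\qquad
f(p)=\inf_{q\ge0,\ q>-p}\Big[\epsilon(q)-\pi\ln\frac{2(p+q)}\pi\Big].
\label{two}
\end{equation}
This is the infimum of Eq.~(\ref{cluster}) over $q=\pi R\ell'$, so it remains to show that $k=3$ does no better. Letting $q\to\infty$ gives $f(p)\le\gamma-\pi\ln2$, and it suffices to prove $W_3(2)\ge-\pi\ln2$.

Let the three radii be $r_1\le r_2\le r_3$, with $\sum r_j^2=1$. From $e^{-G(a_i,a_j)}\le(r_i+r_j)/(1+r_ir_j)$ we get $e^{-W/\pi}\le T_1T_2T_3$, where
\[
T_l=\frac{1+2r_ir_j/\ell_l}{(1+r_ir_j)^2},\qquad \ell_l=r_i^2+r_j^2,\qquad\{i,j,l\}=\{1,2,3\}.
\]
At fixed $\ell_l$, the factor $T_l$ increases with $r_ir_j$ up to its maximum $1/(1-r_l^4)$ at $r_ir_j=r_l^2$. Put $b=\ell_3/2$. Since $r_1r_2\le b\le\frac13\le r_3^2$, we have $T_3\le2/(1+b)^2$. Since $r_1^2,r_2^2\le\frac12$, we have $r_1^4+r_2^4\le b$ and $T_1T_2\le1/(1-b)$. Finally $(1+b)^2(1-b)>1$ for $0<b\le\frac13$. Hence $e^{-W/\pi}<2$, which proves Eq.~(\ref{two}).

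\medskip
\emph{Comparison with the grand canonical energy.} The prescription of Refs.~\cite{Busch,Konotop} uses the difference of $H-\mu N$ at the background chemical potential $\mu=1$, which is $E[\psi]$. Let $\cG_R(\ell)$ be its infimum at the same $L_z=\pi R^2\ell$, with $N$ unconstrained. Clearly $\cG_R\le\cE_R$.

A field with $\pi R^2+\nu R$ atoms has mean density $\bar\rho=1+\nu/(\pi R)$. Write it as $\psi(x)=\sqrt{\bar\rho}\,\tilde\psi(\sqrt{\bar\rho}\,x)$. Then $\tilde\psi$ has mean density $1$ in a disc of radius $\sqrt{\bar\rho}R$, with $\ell[\tilde\psi]=\ell/\bar\rho$ and $E[\psi]=\bar\rho E[\tilde\psi]+\nu^2/(2\pi)$. Only $\nu^2\le C\ln R$ can matter. Since $M_R$ is nondecreasing in $R$, Eqs.~(\ref{main}) and (\ref{lipR}) give
\begin{equation}
\cG_R(\ell)=\inf_\nu\Big[\frac{\nu^2}{2\pi}+M_R(\ell/\bar\rho)\Big]+o(1).
\label{gc}
\end{equation}
By monotonicity in $\ell$ we may take $\nu\ge0$. Equation~(\ref{lipl}) gives $M_R(\ell/\bar\rho)\ge M_R(\ell)-\ell\nu-o(1)$, so we may also take $\nu\le C$.

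Suppose that $\ell>0$ and that $R|\ell-1|$ and $R|\ell-2|$ both diverge. Take a nearly optimal set $A$ of bounded size for $\ell/\bar\rho$. The deformation with $t=\nu\,\ell(A)/[\pi R\,\Sigma(A)]$ brings it to angular momentum $\ell$. Since $\Sigma(A)\ge\frac12\mathrm{dist}(\ell(A),\mathbb Z)$, we have $t\to0$, except possibly when $\ell(A)=n+O(1/R)$ with $n\ge3$. In that case the derivation of Eq.~(\ref{n}) gives $k=n+1$, so $\Sigma(A)\ge c$ and again $t\to0$. We conclude that
\begin{equation}
\cE_R-\cG_R\to0\qquad\text{whenever}\qquad\frac{|L_z-N|}R\to\infty\quad\text{and}\quad\frac{|L_z-2N|}R\to\infty,
\end{equation}
where $N=\pi R^2$ here and below.

Both exceptions are real. For $L_z=N+pR$ with fixed $p>0$, Eqs.~(\ref{first}), (\ref{one}) and (\ref{gc}) yield
\begin{equation}
\lim_{R\to\infty}(\cE_R-\cG_R)=\max_{0\le\nu\le p}\Big[\epsilon(p)-\epsilon(p-\nu)-\frac{\nu^2}{2\pi}\Big]>0 .
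\end{equation}
The sign follows from $\epsilon(p)-\epsilon(p-\nu)\ge\nu\epsilon'_-(p)$ and $\epsilon'_-(p)>0$. For $L_z=2N-pR$, Eq.~(\ref{two}) yields
\begin{equation}
\lim_{R\to\infty}(\cE_R-\cG_R)=\sup_{\nu\ge0}\Big[f(p)-f(p+2\nu)-\frac{\nu^2}{2\pi}\Big].
\end{equation}
This is positive at least for $p>\pi e^{-\gamma/\pi}$. For such $p$, the choice $q=0$ beats $q\to\infty$ in Eq.~(\ref{two}). The infimum is then attained at a finite $q$, and $f(p)-f(p+2\nu)\ge\pi\ln[1+2\nu/(p+q)]$.

The physical reason is that an atom added around a centred vortex carries one unit of angular momentum. Drawing of order $R$ atoms from a reservoir has a finite cost, comparable to that of the wall wave which they replace. An isolated condensate does not have this option.

\section{Conclusion}
\label{conclusion}
We have derived the number-conserving excitation energy of a condensate in a large disc for all bounded angular momenta per atom. This carries the approach of Ref.~\cite{Zhao} over to vortices, and replaces a prescribed profile by a minimum over all states. The answer, Eqs.~(\ref{M}) and (\ref{main}), involves only the dispersion relation of the dark solitary wave and the Green function of the disc. The usual grand canonical prescription reproduces it away from $L_z=N$ and $L_z=2N$, but can be too low by a finite amount near those values.

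Our derivation gives no rate of convergence, and the vortex counts above refer to the optimal point sets rather than to the zeros of exact minimizers. Both points deserve further study. It would also be interesting to treat hard walls and harmonic traps, where surface modes should change the function $\epsilon$, and vortex rings in three dimensions.

\end{document}
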